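\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\e}{\mathrm{e}}

\title{Frankel's theorem for Ricci shrinkers and other noncompact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that any two properly immersed $f$-minimal hypersurfaces in a complete gradient shrinking Ricci soliton intersect. This holds in every complete weighted manifold with positive Bakry--\'Emery Ricci curvature and subquadratic weighted volume growth, with no other curvature bound and no condition on the hypersurfaces at infinity. The main tool is a stability inequality that is integrated against ambient volume instead of area.
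\end{abstract}

\maketitle

\section{Introduction}

A weighted manifold is a connected Riemannian manifold $(M^{n+1},g)$, $n\geq 1$, with a smooth function $f$ and the measure $d\mu=\e^{-f}\,d\Vol$. Its Bakry--\'Emery Ricci curvature is $\Ric_f=\Ric+\Hess f$, and a hypersurface is $f$-minimal if it is critical for weighted area. The basic examples are Ricci shrinkers, where $\Ric_f=\frac12\,g$. In the flat Gaussian shrinker, the $f$-minimal hypersurfaces are the shrinkers of mean curvature flow.

We will extend Frankel's intersection theorem to noncompact hypersurfaces. Throughout, $B_R$ is the open ball about a fixed point of $M$.

\begin{Thm}\label{t:main}
Let $(M,g,f)$ be complete with $\Ric_f>0$ and
\begin{align}\label{e:growth}
\liminf_{R\to\infty}\,R^{-2}\,\mu(B_R)=0\,.
\end{align}
Then any two nonempty properly immersed $f$-minimal hypersurfaces without boundary intersect.
\end{Thm}

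If $\Ric_f\geq\kappa\,g$ for a constant $\kappa>0$, then $\mu(M)$ is finite, \cite{Mo,WW}, so \eqref{e:growth} is automatic. This gives:

\begin{Cor}\label{c:shrinker}
Let $(M,g,f)$ be a complete Ricci shrinker or, more generally, be complete with $\Ric_f\geq\kappa\,g$ and $\kappa>0$. Any two properly immersed $f$-minimal hypersurfaces in $M$ intersect. Every properly embedded one $\Sigma$ is connected, and $\pi_1(\Sigma)\to\pi_1(M)$ is onto.
\end{Cor}

Taking $f=0$ gives a statement about ordinary minimal hypersurfaces:

\begin{Cor}\label{c:unweighted}
If $M$ is complete, $\Ric>0$, and $\Vol(B_R)=o(R^2)$, then any two properly immersed minimal hypersurfaces in $M$ intersect.
\end{Cor}

Frankel, \cite{F}, proved his theorem by varying a shortest geodesic between the hypersurfaces, and Wei and Wylie, \cite{WW}, did the same for closed $f$-minimal hypersurfaces. When neither hypersurface is compact, there may be no shortest geodesic, since the two can approach each other at infinity.

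The noncompact problem has been studied mostly in Gaussian space. Impera, Pigola and Rimoldi, \cite{IPR}, used the Reilly formula to prove the intersection property under additional conditions at infinity. Chodosh, Choi, Mantoulidis and Schulze, \cite{CCMS}, obtained it for all shrinkers from Ilmanen's localized avoidance principle. Colding and Minicozzi, \cite{CM1}, showed that the intersection occurs in a fixed ball, and Naff and Zhu, \cite{NZ}, gave an explicit radius. See \cite{CuM} for related results about perimeter minimizers under a Ricci bound.

The Gaussian arguments use that $\Hess f=\frac12\,g$, which controls the Laplacian of $f$ on every $f$-minimal hypersurface. On a general Ricci shrinker, $\Hess f=\frac12\,g-\Ric$, and we assume no bound on $\Ric$. To our knowledge, Corollary \ref{c:shrinker} was open in this generality, even for Ricci shrinkers.

Theorem \ref{t:main} follows from an effective version that allows both boundary and singularities. It applies to the weakly $f$-minimal sets defined in Section \ref{s:weak}, which include the supports of all $n$-varifolds that are stationary for weighted area.

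\begin{Thm}\label{t:local}
Let $(M,g,f)$ be as in Theorem \ref{t:main}. Given $r\geq1$ and $d\in(0,1]$, there exists $R>7r$ with the following property. If $\Sigma_1,\Sigma_2$ are weakly $f$-minimal in $B_R$ and
\begin{align}\label{e:apart}
B_r\cap\Sigma_i\neq\emptyset\ \text{ for }i=1,2\,,\qquad
\dist(B_{7r}\cap\Sigma_1,\,B_{7r}\cap\Sigma_2)\geq d\,,
\end{align}
then $\Sigma_1\cap\Sigma_2\neq\emptyset$.
\end{Thm}

Here $R$ depends on $d$, so this does not contain the uniform Gaussian result of \cite{CM1}.

The standard barrier argument, used in \cite{CM1}, produces a stable hypersurface between two disjoint ones and then contradicts stability with a cutoff function. This last step needs an area bound. For instance, stable hypersurfaces of finite weighted area are ruled out in \cite{CMZ} when $\Ric_f\geq\kappa\,g$ with $\kappa>0$. No area bound is available here, since the hypersurface minimizes only in the region between the barriers.

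We use instead a family of hypersurfaces, namely the level sets of a solution of a capillary equation, and integrate the second variation over the region that they fill. Only the volume of $M$ then enters. The price is two derivatives on the cutoff function, but they are needed only in $L^1$, where the Bochner formula controls them. The result is that disjoint hypersurfaces obstruct the existence of good cutoff functions:

\begin{Thm}\label{t:key}
There is a universal constant $c>0$ so that the following holds. Let $(M,g,f)$ be complete with $\Ric_f>0$, and let $r\geq1$, $d\in(0,1]$ and $R>7r$. Suppose that $\Ric_f\geq\kappa\,g$ on $B_{7r}$ with $\kappa>0$, and that $\Sigma_1,\Sigma_2$ are disjoint, weakly $f$-minimal in $B_R$, and satisfy \eqref{e:apart}. Then every nonnegative $\eta\in C_c^\infty(B_R)$ with $\eta=1$ on $B_{7r}$ satisfies
\begin{align}\label{e:key}
\int\left(|\Hess\eta|+|\Delta_f\eta|\right)d\mu\ \geq\ c\,\kappa\,\frac{d^2}{r^2}\,\frac{\mu(B_r)^2}{\mu(B_{7r})}\,.
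\end{align}
\end{Thm}

The point is that the right-hand side does not depend on $R$, or on how close $\Sigma_1$ and $\Sigma_2$ come outside of $B_{7r}$.

\section{Weakly $f$-minimal sets}\label{s:weak}

We write $\dv_fX=\dv X-\langle\nabla f,X\rangle$ and $\Delta_f=\dv_f\nabla$. Integrals over $M$ are always taken with respect to $\mu$.

A relatively closed subset $\Sigma$ of an open set $U$ is \emph{weakly $f$-minimal in $U$} if the following holds. Whenever $\psi$ is smooth near $y\in\Sigma$, the restriction of $\psi$ to $\Sigma$ has a local minimum at $y$, and $\nabla\psi(y)\neq0$, we have at $y$ that
\begin{align}\label{e:weak}
\Delta_f\psi-\Hess\psi\left(\frac{\nabla\psi}{|\nabla\psi|},\frac{\nabla\psi}{|\nabla\psi|}\right)\geq0\,.
\end{align}

The image of a proper $f$-minimal immersion is weakly $f$-minimal. Indeed, its mean curvature vector is $-(\nabla f)^\perp$ and $\nabla\psi(y)$ is normal, so the left side of \eqref{e:weak} is the intrinsic Laplacian of $\psi$ at $y$. The support of an $n$-varifold that is stationary for weighted area is also weakly $f$-minimal. This is the maximum principle of \cite{W} in the metric $\e^{-2f/n}g$: a stationary $n$-varifold in a region cannot touch a strictly mean convex boundary point.

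\subsection{The distance function}

The next lemma is Frankel's second variation argument in viscosity form; cf. \cite{F,WW,CM2}.

\begin{Lem}\label{l:dist}
Let $M$ be complete, let $K\subset M$ be closed, and set $\delta=\dist(\cdot,K)$. Let $\gamma:[0,\ell]\to M$ be a unit speed shortest path from $K$ to $x\notin K$, and suppose that $K$ is weakly $f$-minimal near $y=\gamma(0)$. If $\phi$ is smooth and $\phi-\delta$ has a local maximum at $x$, then, at $x$ and with $\nu=\gamma'(\ell)$,
\begin{align}
\nabla\phi&=\nu\,,\qquad\Hess\phi(\nu,\nu)\leq0\,,\label{e:d1}\\
\Delta_f\phi-\Hess\phi(\nu,\nu)&\leq-\int_0^\ell\Ric_f(\gamma',\gamma')\,ds\,.\label{e:d2}
\end{align}
\end{Lem}

\begin{proof}
The function $\bar\delta=\frac\ell2+\dist(\cdot,\gamma(\frac\ell2))$ is smooth near $x$, and $\delta\leq\bar\delta$ with equality at $x$. Hence $\phi-\bar\delta$ has a local maximum at $x$, which gives \eqref{e:d1}.

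Extend $\gamma$ slightly past $0$, let $E_1,\dots,E_n$ be a parallel orthonormal frame normal to $\gamma$, and set
\begin{align*}
F(s,\xi)=\exp_{\gamma(s)}\Big(\sum_i\xi_i\,E_i(s)\Big)\,,\qquad
\lambda(s,\xi)=\int_s^\ell|\partial_\sigma F(\sigma,\xi)|\,d\sigma\,.
\end{align*}
The map $F$ gives coordinates near $y$, so we can define a smooth function there by
\begin{align*}
\psi(F(s,\xi))=\lambda(s,\xi)-\phi(F(\ell,\xi))\,.
\end{align*}
If $F(s,\xi)\in K$, then $\lambda(s,\xi)\geq\delta(F(\ell,\xi))$. It follows that the restriction of $\psi$ to $K$ has a local minimum at $y$. The first variation of length and \eqref{e:d1} give $\nabla\psi(y)=-\gamma'(0)$. The $\xi_i$-curves through points of $\gamma$ are geodesics, so the second variation of length gives
\begin{align*}
\sum_i\Hess\psi(E_i,E_i)(y)=-\int_0^\ell\Ric(\gamma',\gamma')\,ds-\sum_i\Hess\phi(E_i,E_i)(x)\,.
\end{align*}
By \eqref{e:weak}, the left side is at least $-(f\circ\gamma)'(0)$. Since
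\begin{align*}
(f\circ\gamma)'(\ell)-(f\circ\gamma)'(0)=\int_0^\ell\Hess f(\gamma',\gamma')\,ds
\end{align*}
and $(f\circ\gamma)'(\ell)=\langle\nabla f,\nabla\phi\rangle(x)$, we get \eqref{e:d2}.
\end{proof}

\subsection{A lower bound for separating functions}

Superharmonicity of a distance function leads to Hardy inequalities, cf. \cite{LLL}. We need the following simple $L^1$ version.

\begin{Lem}\label{l:separate}
Let $(M,g,f)$ be complete with $\Ric_f>0$. Suppose that $K_1,K_2$ are closed, meet $B_r$, and are weakly $f$-minimal in $B_{7r}$. If $w:B_{7r}\to[0,1]$ is Lipschitz, $w=0$ near $K_1$, and $w=1$ near $K_2$, then
\begin{align}\label{e:separate}
\mu(B_r)\leq12\,r\int_{B_{6r}}|\nabla w|\,.
\end{align}
\end{Lem}

\begin{proof}
Let $\delta$ be the distance to $K_1$ and let $\varrho$ be the distance to the center of the balls. On the open set $G=\{\delta>0,\ \varrho+\delta<7r\}$, all nearest points of $K_1$ lie in $B_{7r}$. Lemma \ref{l:dist} shows that $\Delta_f\delta\leq0$ on $G$ in the viscosity sense. For a linear elliptic operator with smooth coefficients, this is equivalent to the same inequality in the sense of distributions, \cite{I}.

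Set $\zeta=(6r-2\delta-\varrho)_+$. This is positive on $B_r$ and vanishes outside of $B_{6r}$, and $w\,\zeta$ has compact support in $G$. Almost everywhere on $G\cap\{\zeta>0\}$, we have $\langle\nabla\delta,\nabla\zeta\rangle\leq-2+1=-1$. Therefore,
\begin{align*}
0\leq\int\langle\nabla\delta,\nabla(w\,\zeta)\rangle\leq6r\int_{B_{6r}}|\nabla w|-\int_{B_r}w\,.
\end{align*}
Adding the corresponding inequality for $K_2$ and $1-w$ gives \eqref{e:separate}.
\end{proof}

\section{Capillary graphs}

Given a smooth function $u$, set
\begin{align}\label{e:defs}
W=\sqrt{1+|\nabla u|^2}\,,\qquad z=\frac{\nabla u}{W}\,,\qquad H=\dv_fz\,.
\end{align}
Thus $|z|<1$, and $H$ is the weighted mean curvature of the graph of $u$ in $M\times\RR$. With the positive definite tensor $A=I-z\otimes z$, we have
\begin{align}\label{e:nablaz}
\nabla z=W^{-1}A\circ\Hess u\,,\qquad\nabla_zz=A\,(\nabla\log W)\,.
\end{align}
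In particular,
\begin{align*}
\Tr\left((\nabla z)^2\right)=W^{-2}\,\big|A^{1/2}\circ\Hess u\circ A^{1/2}\big|^2\geq0\,.
\end{align*}
Commuting derivatives gives the weighted form of Yano's identity, \cite{Y},
\begin{align*}
\dv_f(\nabla_zz)=\Tr\left((\nabla z)^2\right)+\Ric_f(z,z)+\langle z,\nabla H\rangle\,,
\end{align*}
and hence
\begin{align}\label{e:yano}
\Ric_f(z,z)+\langle z,\nabla H\rangle\leq\dv_f(\nabla_zz)\,.
\end{align}

\subsection{Existence}

We will use graphs whose mean curvature is an increasing function of the height. This is the capillary regularization that Schoen and Yau used for Jang's equation, \cite{SY}. On a closed manifold, existence is elementary.

\begin{Lem}\label{l:exist}
Let $(M',g,f)$ be closed, let $L>0$, and let $h_1,h_2\geq0$ be smooth with $h_1+h_2>0$. There is a smooth $u:M'\to[-L,L]$ with
\begin{align}\label{e:cap}
H=h_1\,(u+L)+h_2\,(u-L)\,.
\end{align}
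\end{Lem}

\begin{proof}
We use the continuity method, with $L$ replaced by $L'\in[0,L]$. The function $u=0$ is a solution for $L'=0$. The linearization
\begin{align*}
v\mapsto\dv_f(W^{-1}A\,\nabla v)-(h_1+h_2)\,v
\end{align*}
is invertible on H\"older spaces, so solvability is an open condition.

At a maximum of $u$ we have $H\leq0$, and at a minimum $H\geq0$. This gives $|u|\leq L'$. At a maximum of $W$, \eqref{e:nablaz} gives $\dv_f(\nabla_zz)\leq0$. There, \eqref{e:yano} and \eqref{e:cap} imply that
\begin{align*}
(h_1+h_2)\,\frac{|\nabla u|^2}{W}\leq|\Ric_f|+2L\,(|\nabla h_1|+|\nabla h_2|)\,.
\end{align*}
Thus $|\nabla u|$ is bounded independently of $L'$, and the equation is uniformly elliptic. The H\"older gradient estimate and the Schauder estimates (Chapters 13 and 6 of \cite{GT}) give closedness and smoothness.
\end{proof}

\subsection{A stability inequality for ambient volume}

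For a foliation of a closed manifold, integrating an identity like \eqref{e:yano} is a classical argument; see, e.g., \cite{BKO}. The next proposition localizes this both in space and in the height $u$. The gradient of $u$ appears on the right side only through the bounded quantities $z$ and $W^{-1}$.

\begin{Pro}\label{p:stab}
Let $u$ be smooth, let $\eta\geq0$ be smooth with compact support, and let $\chi:\RR\to[0,\infty)$ be smooth. Write $\eta_z=\langle\nabla\eta,z\rangle$, and evaluate $\chi$ and its derivatives at $u$. Then
\begin{align}\label{e:stab}
\int\eta\,\chi\,\big(\Ric_f(z,z)+\langle z,\nabla H\rangle\big)
&\leq\int\chi\,\big(\Hess\eta(z,z)-\Delta_f\eta+H\,\eta_z\big)\notag\\
&\quad-\int\Big(\chi'\,\frac{2\,\eta_z+\eta\,H}{W}+\chi''\,\eta\,|z|^2\Big)\,.
\end{align}
\end{Pro}

\begin{proof}
Multiply \eqref{e:yano} by $\eta\,\chi$ and integrate by parts. The left side of \eqref{e:stab} is then at most $I_1+I_2$, where
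\begin{align*}
I_1=-\int\chi\,\langle\nabla\eta,\nabla_zz\rangle\,,\qquad
I_2=-\int\eta\,\chi'\,\langle\nabla u,\nabla_zz\rangle\,.
\end{align*}
Since $\langle\nabla\eta,\nabla_zz\rangle=\langle z,\nabla\eta_z\rangle-\Hess\eta(z,z)$, a second integration by parts gives
\begin{align*}
I_1=\int\chi\,\big(\Hess\eta(z,z)+H\,\eta_z\big)+\int\chi'\,\eta_z\,\langle z,\nabla u\rangle\,.
\end{align*}
Next, $z$ is parallel to $\nabla u$ and $|z|^2=1-W^{-2}$, so
\begin{align*}
\chi'\,\eta_z\,\langle z,\nabla u\rangle=\langle\nabla\eta,\nabla(\chi(u))\rangle-\chi'\,\frac{\eta_z}{W}\,.
\end{align*}
It follows that
\begin{align}\label{e:I1}
I_1=\int\chi\,\big(\Hess\eta(z,z)-\Delta_f\eta+H\,\eta_z\big)-\int\chi'\,\frac{\eta_z}{W}\,.
\end{align}
For the second term, we use
\begin{align*}
\langle\nabla u,\nabla_zz\rangle=\frac W2\,\langle z,\nabla|z|^2\rangle=-\langle z,\nabla W^{-1}\rangle
\end{align*}
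to get
\begin{align}\label{e:I2}
I_2=-\int\frac{\dv_f(\eta\,\chi'\,z)}{W}
=-\int\Big(\chi'\,\frac{\eta_z+\eta\,H}{W}+\chi''\,\eta\,|z|^2\Big)\,.
\end{align}
The proposition follows by adding \eqref{e:I1} and \eqref{e:I2}.
\end{proof}

\section{The Frankel theorem}

In this section, we first prove Theorem \ref{t:key} and then construct cutoff functions that violate \eqref{e:key}.

\subsection{The obstruction}

We will construct a capillary graph that rises from height about $-L$ on $\Sigma_1$ to height about $L$ on $\Sigma_2$. Its mean curvature includes a pressure term of size $\epsilon$ in $B_{7r}$. In \eqref{e:stab}, the dependence of this pressure on the height gives a gain of order $\epsilon$. Its dependence on the point costs only $\epsilon^2$, because $\Ric_f>0$.

\begin{proof}[Proof of Theorem \ref{t:key}]
Fix $\rho\in(7r,R)$ with $\supp\eta\subset B_\rho$, and let $S$ be the distance sphere of radius $\rho$. The sets $K_i=\Sigma_i\cap(B_\rho\cup S)$ are compact and disjoint. Set $\delta_i=\dist(\cdot,K_i)$ and fix $t>0$ with
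\begin{align}\label{e:t}
10\,t<\min\{d,\ \dist(K_1,K_2),\ \dist(\supp\eta,S)\}\,.
\end{align}
Distances are always measured in $M$, and the distance to the empty set is infinite.

Choose a closed weighted manifold $M'$ that contains an isometric copy of $B_{\rho+1}$ with the same weight. For instance, double a larger smooth compact domain and smooth the metric and weight near its boundary; if $M$ is closed, take $M'=M$. The curvature of $M'$ outside of $B_{\rho+1}$ will play no role.

\vskip1mm
\noindent\emph{Step 1: The equation.}
By \eqref{e:apart} and $d\leq1\leq r$, we have $\delta_1+\delta_2\geq d$ on $B_{6r}$. Hence there are smooth functions $p_1,p_2\geq0$ with compact support in $B_{7r}$ so that
\begin{align}
&p_1=0\ \text{on}\ \{\delta_2\leq d/5\}\,,\qquad p_2=0\ \text{on}\ \{\delta_1\leq d/5\}\,,\notag\\
&p_1+p_2\geq1\ \text{on}\ B_{6r}\,,\qquad|\nabla p_i|\leq13/d\,.\label{e:p}
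\end{align}
To get $p_1$, smooth the Lipschitz function $2\,\zeta_0\,\min\{1,(4\delta_2/d-1)_+\}$, where $\zeta_0$ is one on $B_{6r}$ and decreases linearly to zero at radius $13r/2$. The function $p_2$ is defined symmetrically.

Next, fix smooth $b_1,b_2\geq0$ on $M'$ with $b_1+b_2=1$, so that $b_1=0$ on $\{\delta_2\leq2t\}$ and $b_2=0$ on $\{\delta_1\leq2t\}$. Fix $\epsilon>0$, to be chosen at the end.

Now let $L\geq4$ and set $k=2L/t$. Define compact sets $Z_i$ and open sets $O_i$ by
\begin{align*}
Z_i&=K_i\cup\{\dist(\cdot,K_i\cap S)\leq t\}\,,\\
O_i&=\{\delta_i<1/k\}\cup\{\dist(\cdot,K_i\cap S)<2t\}\,.
\end{align*}
Then $Z_i\subset O_i\subset\{\delta_i<2t\}$. Choose smooth $a_i\geq0$ supported in $O_i$ and positive on $Z_i$. Given $\Lambda>0$, let $u$ be the solution from Lemma \ref{l:exist} with
\begin{align}\label{e:h}
h_i=\frac{\epsilon\,p_i}{L}+\frac{b_i}{L^2}+\Lambda\,a_i\,.
\end{align}
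By \eqref{e:t}, the function $h_2$ vanishes on $\{\delta_1\leq2t\}$. Therefore,
\begin{align}\label{e:sign}
H=h_1\,(u+L)\geq0\quad\text{on }\{\delta_1\leq2t\}\,.
\end{align}

\vskip1mm
\noindent\emph{Step 2: The barriers.}
We claim that, once $\Lambda$ is large enough,
\begin{align}\label{e:barrier}
u\leq-L+1+k\,\delta_1\ \text{ on }\{\delta_1\leq t\}\,,\qquad
u\geq L-1-k\,\delta_2\ \text{ on }\{\delta_2\leq t\}\,.
\end{align}
By symmetry, it suffices to prove the first inequality.

We begin with the set $Z_1$. Choose a smooth $\phi:M'\to[-L+1,L]$ that equals $-L+1$ on $Z_1$ and equals $L$ outside of a compact set $C_1\subset\{a_1>0\}$. Suppose that $u-\phi$ has a positive maximum at $x$. Since $u\leq L$, we have $x\in C_1$. Moreover, $u(x)+L>1$, and at $x$ we have $\nabla u=\nabla\phi$ and $\Hess u\leq\Hess\phi$. Thus \eqref{e:sign} gives
\begin{align*}
\Lambda\,\min_{C_1}a_1\leq H(x)\leq\max_{M'}\,\dv_f\left(\frac{\nabla\phi}{\sqrt{1+|\nabla\phi|^2}}\right)\,.
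\end{align*}
This is impossible for $\Lambda$ large. We fix such a $\Lambda$, and conclude that $u\leq-L+1$ on $Z_1$.

Suppose now that the maximum of $u-k\,\delta_1$ on $\{\delta_1\leq t\}$ exceeds $-L+1$ and is attained at $x$. Then $x\notin Z_1$. Since $u\leq L$ and $kt=2L$, we also have $\delta_1(x)<t$. A point of $K_1$ nearest to $x$ cannot lie in $S$, since this would put $x$ in $Z_1$. We can therefore apply Lemma \ref{l:dist} to $u/k$. Using $\Ric_f>0$, we get at $x$ that
\begin{align*}
W\,H=\big(\Delta_fu-\Hess u(\nu,\nu)\big)+W^{-2}\,\Hess u(\nu,\nu)<0\,.
\end{align*}
This contradicts \eqref{e:sign} and proves \eqref{e:barrier}.

\vskip1mm
\noindent\emph{Step 3: The stability inequality.}
In this step, $C$ denotes constants that may depend on everything fixed before $L$, but not on $L$, $\Lambda$, or the $a_i$. Consider the open set
\begin{align*}
\Omega=\{\eta>0\}\cap\{|u|<L/2\}\,.
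\end{align*}
By \eqref{e:t}, a point of $O_i\cap\supp\eta$ has $\delta_i<1/k$, so \eqref{e:barrier} gives $|u|\geq L-2\geq L/2$ there. It follows that $a_1$ and $a_2$ vanish on $\Omega$. Thus, on $\Omega$,
\begin{align*}
H=\Big(\epsilon\,p_1+\frac{b_1}{L}\Big)\Big(\frac uL+1\Big)+\Big(\epsilon\,p_2+\frac{b_2}{L}\Big)\Big(\frac uL-1\Big)\,.
\end{align*}
Since $\nabla\eta=0$ on the support of each $p_i$, we get on $\Omega$ that
\begin{align}
|H|&\leq C\,,\qquad|H\,\eta_z|\leq\frac CL\,,\label{e:H1}\\
\langle z,\nabla H\rangle&\geq\epsilon\,(p_1+p_2)\,\frac{|\nabla u|^2}{L\,W}-2\,\epsilon\,(|\nabla p_1|+|\nabla p_2|)\,|z|-\frac CL\,.\label{e:H2}
\end{align}

Fix a smooth $\chi_0:\RR\to[0,1]$ that is one on $[-\frac14,\frac14]$ and is supported in $(-\frac12,\frac12)$. We apply Proposition \ref{p:stab} with $\chi(s)=\chi_0(s/L)$. As $\eta\geq0$, its gradient vanishes wherever $\eta$ does. Hence every term of \eqref{e:stab} that involves $H$ vanishes outside of $\Omega$. Using \eqref{e:H1} and $|\chi'|+|\chi''|\leq C/L$ gives
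\begin{align}\label{e:upper}
\int\eta\,\chi\,\big(\Ric_f(z,z)+\langle z,\nabla H\rangle\big)\leq\int\left(|\Hess\eta|+|\Delta_f\eta|\right)+\frac CL\,.
\end{align}

We next bound the left side from below. Set $P=52/d$. The second term on the right in \eqref{e:H2} is supported in $B_{7r}$, where it is at least $-\epsilon\,P\,|z|$. On this ball, $\eta=1$ and
\begin{align*}
\Ric_f(z,z)-\epsilon\,P\,|z|\geq-\frac{\epsilon^2P^2}{4\,\kappa}\,.
\end{align*}
Elsewhere we use $\Ric_f\geq0$. Since $|\nabla u|^2/W\geq|\nabla u|-1$, it follows from \eqref{e:p} and \eqref{e:H2} that the left side of \eqref{e:upper} is at least
\begin{align}\label{e:lower}
\epsilon\int_{B_{6r}}\chi\,\frac{|\nabla u|}{L}-\frac{\epsilon^2P^2}{4\,\kappa}\,\mu(B_{7r})-\frac CL\,.
\end{align}
Set $w=\min\{1,(\frac12+\frac{2u}{L})_+\}$, so that $|\nabla w|\leq2\,\chi\,|\nabla u|/L$. By \eqref{e:barrier}, $w=0$ near $K_1$ and $w=1$ near $K_2$. Lemma \ref{l:separate} then gives
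\begin{align}\label{e:gain}
\int_{B_{6r}}\chi\,\frac{|\nabla u|}{L}\geq\frac{\mu(B_r)}{24\,r}\,.
\end{align}
Combining \eqref{e:upper}, \eqref{e:lower} and \eqref{e:gain}, and letting $L\to\infty$, we arrive at
\begin{align*}
\epsilon\,\frac{\mu(B_r)}{24\,r}-\epsilon^2\,\frac{P^2\,\mu(B_{7r})}{4\,\kappa}\leq\int\left(|\Hess\eta|+|\Delta_f\eta|\right)\,.
\end{align*}
Maximizing the left side over $\epsilon>0$ gives \eqref{e:key} with $c=(24\cdot52)^{-2}$.
\end{proof}

\subsection{Cutoff functions}

We will use two standard facts about a complete weighted manifold; see \cite{B} and Section 3.2 of \cite{BGL}. First, $\Delta_f$ is essentially self-adjoint on $C_c^\infty(M)\subset L^2(\mu)$. Second, if $\Ric_f\geq0$, then the heat semigroup $\e^{\tau\Delta_f}$ does not increase the Lipschitz constant of a compactly supported function.

\begin{Lem}\label{l:cutoff}
Let $(M,g,f)$ be complete with $\Ric_f\geq0$, and suppose that \eqref{e:growth} holds. Given $r_0>0$ and $\beta>0$, there is a nonnegative $\eta\in C_c^\infty(M)$ with $\eta=1$ on $B_{r_0}$ and
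\begin{align}\label{e:cutoff}
\int\left(|\Hess\eta|+|\Delta_f\eta|\right)<\beta\,.
\end{align}
\end{Lem}

\begin{proof}
Set $V(s)=\mu(B_s)$, and let $\omega>0$ be small enough that
\begin{align*}
(V(2)/\omega)^{1/2}\geq\max\{8,4r_0\}\,.
\end{align*}
Then every $s\geq1$ with $V(2s)\leq\omega\,s^2$ satisfies $s\geq\max\{8,4r_0\}$. Such an $s$ exists by \eqref{e:growth}. If $V(2s)>512\,V(s/4)$, then $s/8$ is another such radius. After finitely many replacements, we obtain $s\geq4r_0$ with
\begin{align}\label{e:scale}
V(2s)\leq\omega\,s^2\quad\text{and}\quad V(2s)\leq512\,V(s/4)\,.
\end{align}

Let $\psi_0$ be one on $B_s$ and decrease linearly to zero at radius $2s$. Set $\tau=10^{-4}s^2$ and $\psi=\e^{\tau\Delta_f}\psi_0$. With $\|\cdot\|$ the $L^2(\mu)$ norm, the spectral theorem gives
\begin{align}
\|\psi\|\,\|\Delta_f\psi\|&\leq\tau^{-1}\,\|\psi_0\|^2\leq10^4\,\omega\,,\label{e:sp1}\\
\|\psi-\psi_0\|^2&\leq\tau\,\|\nabla\psi_0\|^2\leq10^{-4}\,V(2s)\,.\label{e:sp2}
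\end{align}
We claim that $\psi>\frac14$ on $B_{s/4}$. Otherwise, since $\psi$ is $s^{-1}$-Lipschitz, we would have $\psi\leq\frac34$ on all of $B_{s/4}$. By \eqref{e:scale}, this would give
\begin{align*}
\|\psi-\psi_0\|^2\geq\frac{V(s/4)}{16}\geq\frac{V(2s)}{8192}\,,
\end{align*}
which contradicts \eqref{e:sp2}.

By essential self-adjointness, there are $\hat\psi_j\in C_c^\infty(M)$ with $\hat\psi_j\to\psi$ and $\Delta_f\hat\psi_j\to\Delta_f\psi$ in $L^2(\mu)$. The gradients then converge in $L^2(\mu)$ as well. Fix $\phi\in C_c^\infty(M)$ that is one on $B_{r_0}$. The functions $\hat\psi_j+\phi\,(\psi-\hat\psi_j)$ converge in the same sense and agree with $\psi$ on $B_{r_0}$. Taking $j$ large and using \eqref{e:sp1}, we get $v\in C_c^\infty(M)$ with
\begin{align*}
v>\tfrac14\ \text{ on }B_{r_0}\,,\qquad\|v\|\,\|\Delta_fv\|\leq2\cdot10^4\,\omega\,.
\end{align*}
Integration by parts and the Bochner formula, with $\Ric_f\geq0$, give
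\begin{align*}
\|\nabla v\|^2\leq\|v\|\,\|\Delta_fv\|\,,\qquad\|\Hess v\|\leq\|\Delta_fv\|\,.
\end{align*}

Finally, fix a smooth $\Phi:\RR\to[0,1]$ that is zero on $(-\infty,0]$ and one on $[\frac14,\infty)$. There is a universal $C$ with $|\Phi''|\leq C$ and $|\Phi'(v)|\leq C\,|v|$. The function $\eta=\Phi(v)$ has compact support, equals one on $B_{r_0}$, and satisfies
\begin{align*}
\int\left(|\Hess\eta|+|\Delta_f\eta|\right)
&\leq C\int\left(|v|\,|\Hess v|+|v|\,|\Delta_fv|+2\,|\nabla v|^2\right)\\
&\leq4\,C\,\|v\|\,\|\Delta_fv\|\,.
\end{align*}
This is less than $\beta$ when $\omega$ is small.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t:local}]
By compactness, $\Ric_f\geq\kappa\,g$ on $B_{7r}$ for some $\kappa>0$. Apply Lemma \ref{l:cutoff} with $r_0=7r$ and with $\beta$ equal to the right side of \eqref{e:key}. Choose $R>7r$ so that $B_R$ contains the support of the resulting function $\eta$. If $\Sigma_1$ and $\Sigma_2$ were disjoint, then \eqref{e:cutoff} would contradict Theorem \ref{t:key}.
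\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We prove, more generally, that any two nonempty closed weakly $f$-minimal sets $\Sigma_1,\Sigma_2\subset M$ intersect. Suppose not, and choose $r\geq1$ so that both meet $B_r$. Their intersections with $\overline{B_{7r}}$ are compact and disjoint, so \eqref{e:apart} holds for some $d\in(0,1]$. This contradicts Theorem \ref{t:local}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:shrinker} and \ref{c:unweighted}]
Both intersection statements are special cases of Theorem \ref{t:main}. If a properly embedded $\Sigma$ were disconnected, then one component and the union of the others would be disjoint properly embedded $f$-minimal hypersurfaces.

For the last claim of Corollary \ref{c:shrinker}, note that the universal cover of $M$ is also complete with $\Ric_f\geq\kappa\,g$. The preimage of $\Sigma$ there is properly embedded and $f$-minimal, and so it is connected. This means that $\pi_1(\Sigma)\to\pi_1(M)$ is onto.
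\end{proof}

\end{document}
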